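# Asymptotic Normality of the Distance Standard Deviation: Necessary and Sufficient Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelmann, Richards and Vogel proved that the empirical distance standard deviation is asymptotically normal when second moments are finite. Here that assumption is replaced by a necessary and sufficient one. Let $M$ be the smallest squared norm among three independent observations. The central limit theorem holds at rate $\sqrt n$ if and only if $\mathbb EM^2<\infty$; in particular, a moment of order $4/3$ suffices and no lower order does. In the nondegenerate case, a normal limit exists under some normalization if and only if $M$ is in the domain of attraction of the normal law. The same conditions characterize the consistency of the jackknife variance estimator. Non-normal limits are obtained for tail indices between $1$ and $4/3$, and applications are given to two-sample testing and to the distance covariance.

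## 1. Introduction

Distance covariance and distance correlation, introduced by Székely, Rizzo and Bakirov [15], are now standard tools for measuring dependence between random vectors. The associated measure of spread is the *distance standard deviation* $\mathcal V(X)$. For $X\in\mathbb R^p$ with characteristic function $f_X$, it is the square root of the *distance variance*
$$
\mathcal V^2(X)=\frac1{c_p^2}\int_{\mathbb R^{2p}}\frac{|f_X(s+t)-f_X(s)f_X(t)|^2}{\|s\|^{p+1}\|t\|^{p+1}}\,ds\,dt,\qquad c_p=\frac{\pi^{(p+1)/2}}{\Gamma((p+1)/2)}.
$$
This is finite when $\mathbb E\|X\|<\infty$. Edelmann, Richards and Vogel [5] showed that its empirical version is highly efficient at several heavy-tailed distributions, and Leyder, Raymaekers and Rousseeuw [13] studied its influence function. It is therefore natural to ask how heavy the tails may be before inference based on the normal approximation fails.

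Consistency requires only a first moment (Janson [11]; see also Lyons [14]). Asymptotic normality was obtained under fourth moments by Huang and Huo [9], and under second moments, with jackknife Studentization, in [5, Theorem 2.2]. Edelmann, Terzer and Richards [6, Theorem 4.1] state the limit theorem in terms of the variance of the Hoeffding projection, and again give second moments as the sufficient condition. We know of no weaker condition on the tails of $X$ in the literature, and of no converse.

For general U-statistics, the central limit theorem holds if the projection has finite variance and the kernel has a moment of order $4/3$ (Korolyuk and Borovskich [12, Chapter 4]). Csörgő, Szyszkowicz and Wang [3] treat Studentized U-type processes of order two whose projection is attracted to the normal law, assuming a kernel moment of order $5/3$. These are sufficient conditions. The first, combined with our estimate of the projection, would give the non-Studentized limit for the U-statistic when $\mathbb E\|X\|^{4/3}<\infty$. Neither kernel condition covers the full range of normality (Example 2.4).

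In this paper we determine that range. Let $X,X',X''$ be i.i.d. and put
$$
M=\min\big(\|X\|^2,\|X'\|^2,\|X''\|^2\big).
$$
We show that the empirical distance standard deviation satisfies a central limit theorem under exactly the same tail conditions as the sample mean of copies of $M$. This holds both for the normalization $\sqrt n$ and, in the nondegenerate case, for arbitrary normalizations. The converse statements assume no moments and allow arbitrary centering.

Section 2 contains these characterizations. Section 3 gives the limit distribution for heavier, regularly varying tails. Applications follow in Section 4 and a discussion in Section 5. The proofs are collected in Appendix A, and Appendix B treats the distance covariance.

## 2. The empirical distance standard deviation

Throughout, $X\in\mathbb R^p$ is not almost surely constant, and $X_1,X_2,\dots$ are independent copies of $X$. We write $a\wedge b=\min(a,b)$, and $a_n\asymp b_n$ if $a_n/b_n$ is eventually bounded away from $0$ and $\infty$.

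For $x_1,\dots,x_4\in\mathbb R^p$ let $a_{ij}=\|x_i-x_j\|$, and put $P_1=a_{12}+a_{34}$, $P_2=a_{13}+a_{24}$, $P_3=a_{14}+a_{23}$. Define
$$
h(x_1,\dots,x_4)=\tfrac1{12}\big[(P_1-P_2)^2+(P_1-P_3)^2+(P_2-P_3)^2\big].\tag{2.1}
$$
Expanding the squares shows that $h$ is the kernel of [5, Lemma 2.1]. Let $\theta=\mathbb Eh(X_1,\dots,X_4)$. Since $h$ is continuous and $h(x,x,y,y)=\frac23\|x-y\|^2$, we have $0<\theta\le\infty$. If $\mathbb E\|X\|<\infty$, then $\theta=\mathcal V^2(X)<\infty$; this is the equivalence of Definitions 1.2 and 1.4 in [11].

For a symmetric kernel $f$ of order four, write
$$
U_n(f)=\binom n4^{-1}\sum_{i<j<k<l}f(X_i,X_j,X_k,X_l),\qquad W_n(f)=\frac1{n^4}\sum_{i,j,k,l}f(X_i,X_j,X_k,X_l),
$$
with indices in $\{1,\dots,n\}$. The two usual estimators of the distance variance are $\widehat{\mathcal V}_n^2=U_n(h)$, from [10], and $\mathcal V_n^2=W_n(h)$, the distance variance of the empirical distribution [15].

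Let $H(x)=\mathbb Eh(x,X_2,X_3,X_4)$ and $\gamma=16\operatorname{Var}H(X)\in[0,\infty]$, with $\gamma=\infty$ if $\theta=\infty$. If $\widehat{\mathcal V}_{n,-i}$ denotes the estimator computed without $X_i$, the jackknife variance estimators [1, 5] are
$$
\widehat\gamma_n=(n-1)\sum_{i=1}^n\Big(\widehat{\mathcal V}^2_{n,-i}-\frac1n\sum_{j=1}^n\widehat{\mathcal V}^2_{n,-j}\Big)^2,\qquad
\widehat\xi_n=(n-1)\sum_{i=1}^n\Big(\widehat{\mathcal V}_{n,-i}-\frac1n\sum_{j=1}^n\widehat{\mathcal V}_{n,-j}\Big)^2.
$$

Our starting point is that $h$ is governed by the second largest of its arguments. Let $\rho_1\ge\dots\ge\rho_4$ be the ordered norms of $x_1,\dots,x_4$. Call two vectors *aligned* if they are nonzero and form an angle of at most $120^\circ$.

**Lemma 2.1.**

1. *$0\le h\le 8\rho_2^2$.*
2. *If $x_1,x_2$ are aligned, $\rho=\|x_1\|\wedge\|x_2\|$ and $\|x_3\|,\|x_4\|\le\rho/32$, then $h\ge\rho^2/384$.*
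3. *Among any three nonzero vectors, two are aligned.*

Up to the constant, part 1 is contained in Janson [11, Lemma 3.2], which builds on an argument of Lyons [14]. The matching lower bound is what makes the converses possible.

**Theorem 2.2.** *Let $T_n$ be any one of $\widehat{\mathcal V}_n^2$, $\mathcal V_n^2$, $\widehat{\mathcal V}_n$, $\mathcal V_n$. The following are equivalent:*

- *(i) $\mathbb EM^2<\infty$, that is, $\int_0^\infty r^3\,\mathbb P(\|X\|>r)^3\,dr<\infty$;*
- *(ii) $\sqrt n\,(T_n-b_n)$ is bounded in probability for some constants $b_n$;*
- *(iii) $\widehat\gamma_n$ is bounded in probability;*
- *(iv) $\gamma<\infty$.*

*In that case $\mathbb E\|X\|<\infty$ and, with $\xi=\gamma/(4\mathcal V^2(X))$,*
$$
\sqrt n\big(\widehat{\mathcal V}_n^2-\mathcal V^2(X)\big)\xrightarrow{d}N(0,\gamma),\qquad \sqrt n\big(\widehat{\mathcal V}_n-\mathcal V(X)\big)\xrightarrow{d}N(0,\xi).
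$$
*Both limits also hold for $\mathcal V_n$. Moreover, $\widehat\gamma_n\to\gamma$ and $\widehat\xi_n\to\xi$ in probability.*

A minimum is at most a geometric mean, so $\mathbb EM^2\le(\mathbb E\|X\|^{4/3})^3$. Hence a moment of order $4/3$ is sufficient.

Normality can persist at a slower rate. Let $\Lambda(t)=\mathbb E(M\wedge t)^2$ and consider the condition
$$
t^2\,\mathbb P(M>t)=o(\Lambda(t)),\qquad t\to\infty.\tag{2.2}
$$
This is Lévy's condition for $M$ to be attracted to the normal law, and it holds whenever $\mathbb EM^2<\infty$. The function $\Lambda(t)/t^2$ decreases continuously from $\mathbb P(M>0)$ to $0$. So for large $n$ we can define $t_n\to\infty$ by $t_n^2=n^3\Lambda(t_n)$.

**Theorem 2.3.** *Suppose that $0<\gamma\le\infty$, and let $T_n$ be as in Theorem 2.2. The following are equivalent:*

- *(i) condition (2.2) holds;*
- *(ii) $(T_n-b_n)/a_n\xrightarrow{d}N(0,1)$ for some constants $a_n>0$ and $b_n$;*
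- *(iii) $\widehat\gamma_n/\gamma_n\to1$ in probability for some constants $\gamma_n>0$.*

*In that case $\mathbb E\|X\|<\infty$, $\gamma_n\asymp\Lambda(t_n)$, and*
$$
\frac{\sqrt n\big(\widehat{\mathcal V}_n^2-\mathcal V^2(X)\big)}{\sqrt{\widehat\gamma_n}}\xrightarrow{d}N(0,1),\qquad
\frac{\sqrt n\big(\widehat{\mathcal V}_n-\mathcal V(X)\big)}{\sqrt{\widehat\xi_n}}\xrightarrow{d}N(0,1).\tag{2.3}
$$
*Both limits also hold with $\mathcal V_n$ in the numerators.*

The excluded case $\gamma=0$ falls under Theorem 2.2.

**Example 2.4.** Suppose that $\mathbb P(\|X\|>r)\asymp r^{-\alpha}(\log r)^{-\beta}$ as $r\to\infty$.

- Theorem 2.2 applies exactly when $\alpha>4/3$, or $\alpha=4/3$ and $\beta>1/3$.
- Condition (2.2) holds exactly when $\alpha\ge4/3$.

For the $t_\nu$-distribution, the rate is therefore $\sqrt n$ if $\nu>4/3$, whereas [5] requires $\nu>2$. For $\nu=4/3$ the limit is normal at rate $\sqrt{n/\log n}$, and jackknife confidence intervals remain valid. For $\nu<4/3$ no normalization gives a normal limit.

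For comparison with [3, 12], Lemma 2.1 gives $\mathbb P(h>s)\asymp s^{-\alpha}(\log s)^{-2\beta}$. Thus $\mathbb Eh^{5/3}=\infty$ for all $\alpha<5/3$, and $\mathbb Eh^{4/3}=\infty$ for $\alpha=4/3$, $\beta\le1/2$.

## 3. Limit distributions under regular variation

Let $X$ be regularly varying with index $\alpha$. That is, $\mathbb P(\|X\|>r)$ is regularly varying with index $-\alpha$, and there are $r_n=n^{1/\alpha+o(1)}$ and a measure $\nu$ on $\mathbb R^p\setminus\{0\}$, with $\nu(\|x\|>r)=r^{-\alpha}$, such that $n\mathbb P(X/r_n\in\cdot)\to\nu$ weakly on $\{\|x\|>\varepsilon\}$ for every $\varepsilon>0$.

Let $\zeta_1,\zeta_2,\dots$ be the points of a Poisson process with intensity $\nu$. Put
$$
\kappa(x,y)=\|x\|+\|y\|-\|x-y\|,\qquad \varphi_\varepsilon(x,y)=\kappa(x,y)^2\,\mathbf 1\{\|x\|\wedge\|y\|>\varepsilon\},
$$
$$
Z_\varepsilon=\sum_{i\ne j}\varphi_\varepsilon(\zeta_i,\zeta_j)-\iint\varphi_\varepsilon\,d\nu\,d\nu .
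$$

**Theorem 3.1.** *Let $1<\alpha<4/3$. As $\varepsilon\to0$, $Z_\varepsilon$ converges in probability to a random variable $Z$ with mean zero and infinite variance. As $n\to\infty$,*
$$
\frac{n^2}{r_n^2}\big(\widehat{\mathcal V}_n^2-\mathcal V^2(X)\big)\xrightarrow{d}Z,\qquad
\frac{n^2}{r_n^2}\big(\mathcal V_n^2-\mathcal V^2(X)\big)\xrightarrow{d}Z+4\sum_i\|\zeta_i\|^2 .
$$

By the delta method, the limits for $\widehat{\mathcal V}_n$ and $\mathcal V_n$ are obtained on dividing by $2\mathcal V(X)$. In this range the two estimators are no longer equivalent: the limit for $\mathcal V_n$ has an extra positive term with infinite mean. This supports the preference for $\widehat{\mathcal V}_n$ expressed in [5] on the basis of simulations. Point process methods for heavy-tailed U-statistics were used earlier by Dabrowski, Dehling, Mikosch and Sharipov [4].

## 4. Applications

### 4.1. Hypothesis testing

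The two-sample scale test of [5, Theorem 3.1] assumes finite second moments and comparable sample sizes. With unpooled variances, both assumptions can be dropped.

**Corollary 4.1.** *Let $\boldsymbol X$ and $\boldsymbol Y$ be independent samples of sizes $n$ and $m$ from distributions that each satisfy (2.2) and $\gamma\neq0$. As $n,m\to\infty$, the statistic*
$$
\frac{\widehat{\mathcal V}_n(\boldsymbol X)-\widehat{\mathcal V}_m(\boldsymbol Y)}{\big(\widehat\xi_n(\boldsymbol X)/n+\widehat\xi_m(\boldsymbol Y)/m\big)^{1/2}}
$$
*converges in distribution to $N(0,1)$ if $\mathcal V(X)=\mathcal V(Y)$. Otherwise it tends in probability to $\pm\infty$, with the sign of $\mathcal V(X)-\mathcal V(Y)$.*

### 4.2. Distance covariance and distance correlation

The normal limit for the squared distance covariance is proved in [5, Appendix C] under second moments of $X$ and $Y$. We show in Appendix B that first moments together with $\mathbb E(\|X\|\|Y\|)^{2/3}<\infty$ suffice. For the squared distance correlation, moments of order $4/3$ suffice.

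## 5. Discussion

The threshold for normal inference on the distance standard deviation is tail index $4/3$, compared with $2$ for Gini's mean difference and $4$ for the classical standard deviation. The kernel is large only when two observations are large, and the variance of its projection involves two such pairs with a common member. This is why the minimum of three observations appears.

The proofs of the results in Section 2 do not use the dimension, and they apply in any separable Hilbert space with $\mathcal V^2(X)$ defined as $\theta$.

We have shown that (2.2) is necessary for a normal limit with deterministic normalization, and for ratio consistency of the jackknife. We have not shown that it is necessary for (2.3) alone. That would be an analogue of the theorem of Giné, Götze and Mason [7] on Student's statistic.

## Appendix A. Proofs

The letters $C,c$ denote positive constants that may change from line to line. They may depend on the distribution of $X$, but not on $n$, $t$, $k$ or $\varepsilon$.

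We use two facts from Hoeffding's theory [8]. A U-statistic of order $d$ with square-integrable kernel $f$ has variance at most $d\,\mathbb Ef^2/n$. After subtraction of its mean and its linear projection, its second moment is at most $C_d\,\mathbb Ef^2/n^2$.

**Proof of Lemma 2.1.** Let $\kappa_{ij}=\kappa(x_i,x_j)$, with $\kappa$ as in Section 3. By the triangle inequality,
$$
0\le\kappa(x,y)\le2(\|x\|\wedge\|y\|).
$$
Put $K_1=\kappa_{12}+\kappa_{34}$, $K_2=\kappa_{13}+\kappa_{24}$, $K_3=\kappa_{14}+\kappa_{23}$. Then $P_a=\sum_i\|x_i\|-K_a$, so
$$
h=\tfrac1{12}\sum_{a<b}(K_a-K_b)^2.\tag{A.1}
$$
Since $0\le K_a\le4\rho_2$, we get $h\le\frac16\sum_aK_a^2\le8\rho_2^2$.

For part 2, suppose that $\rho=\|x_1\|\le\|x_2\|$. The unit vectors in the directions of $x_1$ and $x_2$ are at distance at most $\sqrt3$, so $\|x_1-x_2\|\le\sqrt3\rho+\|x_2\|-\rho$. Hence $K_1\ge(2-\sqrt3)\rho\ge\rho/4$, while $K_2,K_3\le\rho/8$. By (A.1), $h\ge\frac16(\rho/8)^2$.

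For part 3, unit vectors satisfy $0\le\|e_1+e_2+e_3\|^2=3+2\sum_{i<j}\langle e_i,e_j\rangle$, so some inner product is at least $-1/2$. ∎

For Theorems 2.2 and 2.3 we need two lemmas and two propositions. Write
$$
S=\|X\|^2,\quad S_i=\|X_i\|^2,\quad G(s)=\mathbb P(S>s),\quad m(t)=\mathbb E(S\wedge t)=\int_0^tG(s)\,ds.
$$
Then $\Lambda(t)=2\int_0^tsG(s)^3ds$. Put $B(t)=(t\Lambda(t))^{1/3}$. For every nonnegative random variable $S$,
$$
m(t)\le2B(t),\qquad\mathbb E(S_1\wedge S_2\wedge t)^2\le B(t)^2,\qquad\mathbb E\,m(S\wedge t)^2\le3\Lambda(t).\tag{A.2}
$$
To see this, take all integrals over $(0,t)$. Hölder's inequality gives
$$
\int G\le\Big(\int sG^3\Big)^{1/3}\Big(\int s^{-1/2}\Big)^{2/3},\qquad \int 2sG^2\le\Big(\int 2sG^3\Big)^{2/3}\Big(\int 2s\Big)^{1/3},
$$
which yields the first two bounds. The third is a form of Hardy's inequality. The integral $J=\int m^3s^{-2}$ is finite because $m(s)\le s$. Integration by parts and Hölder's inequality give $J\le3\int m^2G/s\le3J^{2/3}(\Lambda/2)^{1/3}$, so $J\le27\Lambda/2$. Therefore
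$$
\mathbb E\,m(S\wedge t)^2=2\int mG^2\le2J^{1/3}(\Lambda/2)^{2/3}\le3\Lambda .
$$

From now on $Q_n$ stands for either $U_n$ or $W_n$. Let $q_i(f)$ be the average of $f$ over the $\binom{n-1}3$ four-element subsets of the sample that contain the $i$th observation.

**Lemma A.1.** *Let $f$ be symmetric with $|f|\le8(\rho_2^2\wedge t)$, and let $F(x)=\mathbb Ef(x,X_2,X_3,X_4)$. With $\Lambda=\Lambda(t)$ and $B=B(t)$,*
$$
\mathbb EF(X)^2\le C\Lambda,\qquad\sup|F|\le CB,\qquad\mathbb E\big(q_i(f)-F(X_i)\big)^2\le CB^2/n,\tag{A.3}
$$
$$
\mathbb E\Big|Q_n(f)-\mathbb Ef-\frac4n\sum_{i=1}^n\big(F(X_i)-\mathbb Ef\big)\Big|\le CB/n,\tag{A.4}
$$
$$
\mathbb E|Q_n(f)-\mathbb Ef|\le C\big(\sqrt{\Lambda/n}+B/n\big).\tag{A.5}
$$

**Proof.** We have $|f|\le8\sum_{i<j}\|x_i\|^2\wedge\|x_j\|^2\wedge t$. Hence
$$
|F(x)|\le24\,m(\|x\|^2\wedge t)+24\,\mathbb E\,m(S\wedge t).
$$
Now (A.2) gives the first two bounds in (A.3), and also $\mathbb Ef^2\le CB^2$. Given $X_i$, $q_i(f)$ is a U-statistic of order three with mean $F(X_i)$. Hoeffding's bounds therefore give the third inequality in (A.3), and (A.4) for $U_n$.

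A proportion at most $6/n$ of the quadruples in $W_n$ have a repeated index. For every quadruple, with or without repetitions, $\mathbb E|f|\le32\,m(t)$. Thus $\mathbb E|W_n(f)-U_n(f)|\le CB/n$, which proves (A.4) for $W_n$. Finally, (A.3) and (A.4) imply (A.5). ∎

Lemma A.1 applies to $h_t=h\wedge8t$. Put $H_t(x)=\mathbb Eh_t(x,X_2,X_3,X_4)$ and $\theta_t=\mathbb Eh_t$. On the event $\{\max_{i\le n}S_i\le t\}$, the kernels $h$ and $h_t$ agree at all quadruples of sample points. Fix $r_0>0$ with $\mathbb P(\|X\|\le r_0)\ge3/4$.

**Lemma A.2.** *For all $t>0$, $\Lambda(t)\le C\big(1+\mathbb EH_t(X)^2\big)$.*

**Proof.** Let $w(x,y)=\|x\|^2\wedge\|y\|^2\wedge t$ if $x,y$ are aligned, and $w(x,y)=0$ otherwise. By Lemma 2.1,
$$
w(x_1,x_2)\le384\,h_t(x_1,\dots,x_4)+(32r_0)^2\quad\text{whenever }\|x_3\|,\|x_4\|\le r_0 .
$$
Integrating over such $x_3,x_4$ and over all $x_2$ gives $\mathbb Ew(x,X)\le C(1+H_t(x))$. With $w_{ij}=w(X_i,X_j)$, it follows that $\mathbb E\,w_{12}w_{13}\le C(1+\mathbb EH_t(X)^2)$.

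Let $0<s<t$ with $G(s)>0$. Conditionally on $S_1,S_2,S_3>s$, the vectors $X_1,X_2,X_3$ are i.i.d. and nonzero. By Lemma 2.1 and symmetry, $X_1$ and $X_2$ are aligned with conditional probability at least $1/3$. Conditioning further on $X_1$ and using Jensen's inequality, $X_1$ is aligned with both $X_2$ and $X_3$ with conditional probability at least $1/9$. Consequently,
$$
\mathbb E\,w_{12}w_{13}\ge\int_0^t2s\,\mathbb P(w_{12}\wedge w_{13}>s)\,ds\ge\Lambda(t)/9.\qquad∎
$$

We also record a formula for the jackknife. Write $q_i=q_i(h)$. The $q_i$ have average $U_n(h)$, and $U_n(h)=\frac4nq_i+(1-\frac4n)\widehat{\mathcal V}^2_{n,-i}$. Hence the $\widehat{\mathcal V}^2_{n,-i}$ also have average $U_n(h)$, and
$$
\widehat\gamma_n=\frac{16(n-1)}{(n-4)^2}\sum_{i=1}^n\big(q_i-U_n(h)\big)^2.\tag{A.6}
$$

**Proposition A.3.** *Assume (2.2) and put $\lambda_n=\Lambda(t_n)$. Then $\mathbb E\|X\|<\infty$, $\lambda_n=o(n)$, and there are constants $\gamma_n=O(\lambda_n)$ with the following properties.*

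*(a) If $\mathbb EM^2<\infty$, then $\gamma_n\to\gamma<\infty$ and*
$$
\sqrt n\,(Q_n(h)-\theta)=\frac4{\sqrt n}\sum_{i=1}^n(H(X_i)-\theta)+o_P(1).
$$

*(b) If $\gamma\ne0$, then $\gamma_n\asymp\lambda_n$ and $\sqrt{n/\gamma_n}\,(Q_n(h)-\theta)\xrightarrow{d}N(0,1)$.*

*(c) $\widehat\gamma_n=\gamma_n+o_P(\lambda_n)$ and $\widehat\xi_n=(1+o_P(1))\,\widehat\gamma_n/(4\theta)$.*

**Proof.** *Step 1: the truncation level.* Since $\Lambda'(t)=2tG(t)^3$ almost everywhere, (2.2) gives $t\Lambda'(t)/\Lambda(t)\to0$. So $\Lambda$ is slowly varying and $t^{-1/4}\Lambda(t)$ is eventually decreasing. In particular,
$$
G(s)=o\big(s^{-2/3}\Lambda(s)^{1/3}\big)=o(s^{-7/12}),
$$
so $\mathbb E\|X\|<\infty$ and $\theta<\infty$. Also $\lambda_n^8\le Ct_n^2=Cn^3\lambda_n$, so $\lambda_n=o(n)$. By Lemma 2.1 and the same monotonicity,
$$
0\le\theta-\theta_t\le48\int_t^\infty G(s)^2ds=o\big(t^{-1/3}\Lambda(t)^{2/3}\big).
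$$
For fixed $\varepsilon>0$, the sequence $\tau=\varepsilon t_n$ therefore satisfies
$$
\tau\to\infty,\qquad\Lambda(\tau)/\lambda_n\to1,\qquad nG(\tau)\to0,\qquad\sqrt{n/\lambda_n}\,(\theta-\theta_\tau)\to0 .
$$
By a diagonal argument, these four limits persist for $\tau=\varepsilon_nt_n$ with some $\varepsilon_n\to0$. Since $B(t_n)=\sqrt{n\lambda_n}$, this choice also gives $B(\tau)=o(\sqrt{n\lambda_n})$.

*Step 2: linearization.* Put $\eta_i=H_\tau(X_i)-\theta_\tau$ and $\gamma_n=16\,\mathbb E\eta_1^2$. By (A.3), $\gamma_n=O(\lambda_n)$ and $|\eta_i|\le CB(\tau)=o(\sqrt{n\lambda_n})$. With probability tending to one, $\max_{i\le n}S_i\le\tau$. So (A.4) gives
$$
Q_n(h)-\theta=\frac4n\sum_{i=1}^n\eta_i+o_P\big(\sqrt{\lambda_n/n}\big).\tag{A.7}
$$

If $\mathbb EM^2<\infty$, then $\lambda_n\to\mathbb EM^2\in(0,\infty)$. The variables $H_t(X)$ increase to $H(X)$ and are bounded in $L^2$ by (A.3), so they converge in $L^2$. This proves (a).

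If $\mathbb EM^2=\infty$, then $\lambda_n\to\infty$, and Lemma A.2 with $\theta_\tau\le\theta<\infty$ gives $\gamma_n\ge c\lambda_n$ for large $n$. Thus $\gamma_n\asymp\lambda_n$ whenever $\gamma\neq0$. The uniform bound on $\eta_i$ then implies Lindeberg's condition, and (b) follows from (A.7).

*Step 3: the jackknife.* For $y\in\mathbb R^n$ let $\operatorname{sd}(y)=(n^{-1}\sum(y_i-\bar y)^2)^{1/2}$, which is a seminorm. When $\max_iS_i\le\tau$,
$$
|\operatorname{sd}(q)-\operatorname{sd}(\eta)|^2\le\frac1n\sum_i\big(q_i(h_\tau)-H_\tau(X_i)\big)^2,
$$
and the right side is $o_P(\lambda_n)$ by (A.3). The average $n^{-1}\sum\eta_i^2$ has mean $\gamma_n/16$ and variance at most $CB(\tau)^2\lambda_n/n=o(\lambda_n^2)$. Also $\mathbb E\bar\eta^2=O(\lambda_n/n)$. Hence $16\operatorname{sd}(q)^2=\gamma_n+o_P(\lambda_n)$, and (A.6) gives the first part of (c).

Write $y_i=\widehat{\mathcal V}^2_{n,-i}$. Then $\max_i|y_i-U_n(h)|^2\le\widehat\gamma_n/(n-1)=o_P(1)$, and $U_n(h)\to\theta>0$ in probability by (A.7). The identities $\sum_i(y_i-\bar y)^2=n^{-1}\sum_{i<j}(y_i-y_j)^2$ and $\sqrt{y_i}-\sqrt{y_j}=(y_i-y_j)/(\sqrt{y_i}+\sqrt{y_j})$ show that, when all $y_i$ are positive,
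$$
\frac{\widehat\gamma_n}{4\max_iy_i}\le\widehat\xi_n\le\frac{\widehat\gamma_n}{4\min_iy_i}.
$$
This proves the second part. ∎

The converses adapt a classical principle from the theory of infinitely divisible laws: a Poisson number of non-negligible terms produces tails heavier than normal.

**Proposition A.4.** *Suppose that (2.2) fails. Let $T_n$ be one of the four statistics in Theorem 2.2, or $\widehat\gamma_n$. There are constants $A,c,k_0>0$ and, along a subsequence, numbers $\mu_n$ and $v_n>0$ such that*
$$
\liminf\mathbb P(|T_n-\mu_n|\le Av_n)\ge\frac45,\tag{A.8}
$$
$$
\liminf\mathbb P(T_n\ge\mu_n+ckv_n)\ge\frac{10^{-k}}{2\,k!}\qquad\text{for every integer }k\ge k_0.\tag{A.9}
$$
*For the four statistics, $\sqrt n\,v_n\to\infty$. For $\widehat\gamma_n$, $\mu_n=0$ and $v_n\to\infty$.*

**Proof.** There are $\delta>0$ and a sequence $t\to\infty$ along which $t^2G(t)^3\ge\delta\Lambda(t)$. Also $\Lambda(t)\to\infty$, because $\mathbb EM^2<\infty$ would imply (2.2). Put
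$$
n=\lfloor1/(10\,G(t))\rfloor,\qquad u=t/n^2,
$$
and thin the sequence so that $n$ is strictly increasing. Then $nG(t)\to1/10$. Using (A.3) to bound $\theta_t$, we have
$$
\Lambda(t)\le Cnu^2,\qquad B(t)\le Cnu,\qquad\theta_t\le C\sqrt n\,u,\qquad\sqrt n\,u\to\infty.\tag{A.10}
$$

*Step 1: the bulk.* By (A.5) and (A.10), there is $A\ge1$ such that
$$
\mathbb P(|Q_l(h_t)-\theta_t|>Au)\le1/10\qquad\text{for }n/2\le l\le n .
$$
Also $\mathbb P(\max_{i\le n}S_i>t)\le1/10$. So (A.8) holds for $T_n=Q_n(h)$, with $\mu_n=\theta_t$ and $v_n=u$.

*Step 2: $k$ large observations.* Fix $k\ge3$. For a set $I\subset\{1,\dots,n\}$ of size $k$, let $Q'$ be the statistic $Q_{n-k}(h)$ computed from the observations outside $I$. Let $E_I$ be the event that

- $S_i>t$ for $i\in I$, and $S_j\le t$ for $j\notin I$;
- at least $n/2$ observations outside $I$ have norm at most $r_0$;
- $|Q'-\theta_t|\le Au$.

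These events are disjoint. By independence, Step 1 and the law of large numbers, $\mathbb P(E_I)\ge G(t)^k/2$ for large $n$. Hence
$$
\liminf\mathbb P\Big(\bigcup_IE_I\Big)\ge\frac{10^{-k}}{2\,k!}.
$$

Suppose that $E_I$ occurs and $n$ is large. Every triple in $I$ contains an aligned pair, so $I$ contains at least $\binom k3/(k-2)=k(k-1)/6$ aligned pairs. There are at least $n^2/10$ pairs of observations with norms at most $r_0$. By Lemma 2.1, one pair of each kind gives $h\ge t/384$.

In both $U_n$ and $W_n$, each four-element set has weight at least $24/n^4$, and the terms avoiding $I$ have total weight at least $1-4k/n$. Since $h\ge0$,
$$
Q_n(h)\ge\Big(1-\frac{4k}n\Big)Q'+\frac{k(k-1)}{960}\,u\ge\theta_t+\Big(\frac{k(k-1)}{960}-A-o(1)\Big)u,
$$
where we used $\theta_t/n=o(u)$. For $k\ge k_0$ and large $n$, this gives
$$
Q_n(h)\ge\theta_t+yu,\qquad y=k^2/1000\ge1.\tag{A.11}
$$
This proves (A.9) for $Q_n(h)$.

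*Step 3: square roots.* Take $\mu_n=\sqrt{\theta_t}$ and $v_n=u/\sqrt{\theta_t+u}$. By (A.10), $\sqrt n\,v_n\ge c(\sqrt n\,u)^{1/2}\to\infty$. If $|Q_n(h)-\theta_t|\le Au$, then
$$
\big|\sqrt{Q_n(h)}-\mu_n\big|\le\min\big(Au/\sqrt{\theta_t},\sqrt{Au}\big)\le\sqrt2\,Av_n .
$$
If (A.11) holds, then
$$
\sqrt{Q_n(h)}-\mu_n\ge\frac{yu}{2\sqrt{\theta_t+yu}}\ge\frac{\sqrt y}2\,v_n .
$$
These give (A.8) and (A.9) with new constants.

*Step 4: the jackknife.* Take $Q_n=U_n$ and $v_n=nu^2$. When $\max_iS_i\le t$, (A.6) gives $\widehat\gamma_n\le Cn^{-1}\sum_iq_i(h_t)^2$. By (A.3) and (A.10), this bound has expectation at most $Cv_n$. Markov's inequality gives (A.8), with a new constant.

On $E_I$, some $i\in I$ belongs to at least $(k-1)/3$ aligned pairs within $I$. The count in Step 2 then gives $q^*:=\max_{i\in I}q_i\ge cknu$. Moreover,
$$
U_n(h)\le Q'+(4k/n)\,q^*,\qquad Q'\le\theta_t+Au=o(nu).
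$$
Thus $q^*-U_n(h)\ge q^*/2$ for large $n$, and (A.6) gives $\widehat\gamma_n\ge ck^2v_n$. ∎

**Proof of Theorem 2.2.** Under (i), all the asserted limits follow from Proposition A.3(a) and (c), the central limit theorem and the delta method. In particular, (ii)–(iv) hold.

Now let $\mathbb EM^2=\infty$. Lemma A.2 gives $\mathbb EH(X)^2=\infty$, so (iv) fails.

If (2.2) holds, Proposition A.3 shows that $\gamma_n\to\infty$ and $\widehat\gamma_n/\gamma_n\to1$ in probability. It also shows that $\sqrt{n/\gamma_n}\,T_n$, suitably centered, has a nondegenerate limit. Hence (ii) and (iii) fail.

If (2.2) fails, then (A.9) for $\widehat\gamma_n$ rules out (iii). Statement (ii) would give $(T_n-b_n)/v_n\to0$ in probability along the subsequence. This is incompatible with (A.8) and (A.9) for a fixed $k\ge k_0$ with $ck>A+1$. ∎

**Proof of Theorem 2.3.** Under (i), all the assertions follow from Proposition A.3(b) and (c), the delta method and Slutsky's theorem. Suppose that (i) fails, and work along the subsequence of Proposition A.4.

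Assume (ii). The distribution functions of $(T_n-b_n)/a_n$ then converge uniformly to the standard normal distribution function $\Phi$. By (A.8), the interval with endpoints $(\mu_n-b_n\pm Av_n)/a_n$ eventually has standard normal measure at least $3/4$. It therefore contains $0$ and has length at least $1$. Thus $|\mu_n-b_n|\le Av_n$ and $a_n\le2Av_n$. Now (A.9) gives
$$
1-\Phi\Big(\frac{ck-A}{2A}\Big)\ge\frac{10^{-k}}{2\,k!}\qquad\text{for all large }k.
$$
This is false, because the logarithm of the left side is of order $-k^2$ and that of the right side is of order $-k\log k$.

Assume (iii). For each fixed $k\ge k_0$, the events in (A.8) and (A.9) for $\widehat\gamma_n$ both eventually intersect $\{\gamma_n/2\le\widehat\gamma_n\le2\gamma_n\}$. Hence $ckv_n\le2\gamma_n\le4Av_n$, which is false for large $k$. ∎

**Proof of Theorem 3.1.** *Step 1: the limit variable.* The function $\varphi_\varepsilon$ is $\nu\otimes\nu$-integrable, since $\kappa(x,y)^2\le4\|x\|\|y\|$ and $\alpha>1$. Thus $\mathbb EZ_\varepsilon=0$. For $\varepsilon'<\varepsilon\le1$, the function $\psi=\varphi_{\varepsilon'}-\varphi_\varepsilon$ satisfies $0\le\psi\le4(\|x\|\wedge\|y\|\wedge\varepsilon)^2$. So $\int\psi(x,y)\,\nu(dy)\le C(\|x\|\wedge\varepsilon)^{2-\alpha}$. The factorial moment formula for Poisson processes gives
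$$
\operatorname{Var}(Z_{\varepsilon'}-Z_\varepsilon)=4\int\Big(\int\psi\,d\nu\Big)^2d\nu+2\iint\psi^2\,d\nu\,d\nu\le C(\varepsilon^{4-3\alpha}+\varepsilon^{4-2\alpha}).
$$
Hence $Z_\varepsilon-Z_1$ converges in $L^2$, so $Z$ exists and $\mathbb EZ=0$. By Lemma 2.1 and its proof, $\iint\varphi_1^2\,d\nu\,d\nu\ge\frac13(r/4)^4r^{-2\alpha}$ for all $r\ge1$. The integral is therefore infinite, and $Z_1$ and $Z$ have infinite variance.

*Step 2: the U-statistic.* Fix $\varepsilon\in(0,1]$ and put $t=\varepsilon^2r_n^2$, so that $nG(t)\to\varepsilon^{-\alpha}$. Karamata's theorem [2, Section 1.5.6] gives, for large $t$,
$$
\Lambda(t)\le Ct^2G(t)^3,\qquad m(t)\le CtG(t),\qquad\mathbb E[\|X\|;S>t]\le C\sqrt t\,G(t).\tag{A.12}
$$
Decompose $h=f+g+e$, where
$$
f=h\,\mathbf 1\{\rho_2\le\varepsilon r_n\},\qquad g=\tfrac16\sum_{i<j}\varphi_{\varepsilon r_n}(x_i,x_j).
$$
Lemma A.1 applies to $f$. By (A.5) and (A.12),
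$$
\limsup_n\frac{n^2}{r_n^2}\,\mathbb E|U_n(f)-\mathbb Ef|\le C\big(\varepsilon^{2-3\alpha/2}+\varepsilon^{2-\alpha}\big).\tag{A.13}
$$

The remainder $e$ vanishes if $\rho_2\le\varepsilon r_n$. Otherwise, label the points by decreasing norm. Then $\kappa_{12}\le2\rho_2$, and every other $\kappa_{ij}$ is at most $2\rho_3$. The coefficient of $\kappa_{12}^2$ in (A.1) is $1/6$, so $|e|\le C\rho_2\rho_3$. Summing over the possible labelings,
$$
\mathbb E|e|\le C\,G(t)\,\mathbb E[\|X\|;S>t]\,\mathbb E\|X\|=O(r_n/n^2)=o(r_n^2/n^2).
$$

Finally,
$$
\frac{n(n-1)}{r_n^2}\,U_n(g)=\sum_{i\ne j}\varphi_\varepsilon(X_i/r_n,X_j/r_n).
$$
The number of points $X_i/r_n$ with norm above $\varepsilon$ is asymptotically Poisson with mean $\varepsilon^{-\alpha}$. Given their number they are i.i.d., and their law converges weakly to the normalized restriction of $\nu$. So the sum converges in distribution to $\sum_{i\ne j}\varphi_\varepsilon(\zeta_i,\zeta_j)$. Under these conditional laws the norms are uniformly integrable, by (A.12) and $\alpha>1$. Since $\kappa(x,y)^2\le4\|x\|\|y\|$, the means converge as well.

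Thus $n^2r_n^{-2}(U_n(g)-\mathbb Eg)\xrightarrow{d}Z_\varepsilon$. Letting $\varepsilon\to0$ and using (A.13) proves the first limit.

*Step 3: the V-statistic.* By (A.1), $h(x,x,y,z)=\frac16(2\|x\|+D)^2$ with $D=\kappa(y,z)-\kappa(x,y)-\kappa(x,z)$. Here
$$
|D|\le2(\|y\|+\|z\|),\qquad D^2\le12(\|x\|\|y\|+\|x\|\|z\|+\|y\|\|z\|).
$$
So $h(X_1,X_1,X_2,X_3)-\frac23S_1$ is integrable. The quadruples with exactly three distinct indices contribute $6n^{-4}\sum h(X_i,X_i,X_j,X_k)$ to $W_n(h)$, the sum being over distinct $i,j,k$. Those with at most two distinct indices contribute $O(n^{-3}\sum_iS_i)$. Hence
$$
W_n(h)=U_n(h)+\frac{4+O(1/n)}{n^2}\sum_{i=1}^nS_i+O_P(1/n),
$$
and $1/n=o(r_n^2/n^2)$.

The sum $r_n^{-2}\sum_iS_i\mathbf 1\{S_i>t\}$ converges, jointly with the sum in Step 2, to $\sum_i\|\zeta_i\|^2\mathbf 1\{\|\zeta_i\|>\varepsilon\}$. By (A.12), the omitted terms have total mean at most $C\varepsilon^{2-\alpha}$ for large $n$, and the same bound holds for the Poisson points. Letting $\varepsilon\to0$ proves the second limit. ∎

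**Proof of Corollary 4.1.** For each sample, Proposition A.3 gives constants $s_n\to0$ such that $(\widehat{\mathcal V}_n-\mathcal V)/s_n\xrightarrow{d}N(0,1)$ and $\widehat\xi_n/(ns_n^2)\to1$ in probability. Call them $s_n$ and $s_m'$, and put $s^2=s_n^2+s_m'^2$. The denominator of the statistic is $s(1+o_P(1))$. Along any subsequence on which $s_n/s$ converges, independence shows that the numerator, centered at $\mathcal V(X)-\mathcal V(Y)$ and divided by $s$, tends to $N(0,1)$. The same then holds along the whole sequence. Since $s\to0$, both claims follow. ∎

## Appendix B. A limit theorem for the distance covariance

Let $(X_i,Y_i)$ be independent copies of $(X,Y)\in\mathbb R^{p+q}$. Define $P_a'$ from the $y_i$ as $P_a$ was defined from the $x_i$. The unbiased estimator of the squared distance covariance [10] is $\widehat\Omega_n=U_n(g)$, where now
$$
g=\tfrac1{12}\sum_{a<b}(P_a-P_b)(P'_a-P'_b)
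$$
is the polarization of (2.1). Under finite first moments, $\mathbb Eg=\mathcal V^2(X,Y)$ by [11]. Let $g_1(X_1,Y_1)=\mathbb E[g\mid X_1,Y_1]-\mathbb Eg$.

**Theorem B.1.** *Suppose that $\mathbb E\|X\|<\infty$, $\mathbb E\|Y\|<\infty$ and*
$$
\mathbb E\min_{i\le3}\big(\|X_i\|\,\|Y_i\|\big)^2<\infty.\tag{B.1}
$$
*Then $\mathbb Eg_1^2<\infty$ and*
$$
\sqrt n\big(\widehat\Omega_n-\mathcal V^2(X,Y)\big)=\frac4{\sqrt n}\sum_{i=1}^ng_1(X_i,Y_i)+o_P(1)\xrightarrow{d}N(0,16\,\mathbb Eg_1^2).
$$

**Proof.** Here let $S_i=\|X_i\|\|Y_i\|$, and define $G,m,\Lambda,B$ from this variable. Then (A.2) holds, and $\Lambda$ is bounded by (B.1).

By the Cauchy–Schwarz inequality and Lemma 2.1, $|g|\le8\rho_2\rho_2'$, where $\rho_2'$ is the second largest of the $\|Y_i\|$. The index pairs of the two largest $\|X_i\|$ and of the two largest $\|Y_i\|$ share two, one or no elements. Hence, with sums over distinct indices in $\{1,\dots,4\}$,
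$$
|g|\le8\Big(\sum S_i\wedge S_j+\sum w_{ij,ik}+\sum w_{ij,kl}\Big),\qquad w_{ij,kl}=(\|X_i\|\wedge\|X_j\|)(\|Y_k\|\wedge\|Y_l\|).
$$
Each $w$ in the last two sums is at most $\|X_a\|\|Y_b\|$ for some $a\ne b$, both different from $1$. Therefore
$$
D:=\mathbb E\big[\,|g|\;\big|\;X_1,Y_1\big]\le C(1+m(S_1)),
$$
and $\mathbb ED^2<\infty$ by (A.2). In particular, $\mathbb Eg_1^2<\infty$.

By (B.1), $G(s)=o(s^{-2/3})$. So there is $\tau=\tau_n\to\infty$ with $\tau=o(n^{3/2})$ and $nG(\tau)\to0$. Let $g^{(n)}=g\,\mathbf 1\{\max_{i\le4}S_i\le\tau\}$. Then $U_n(g)=U_n(g^{(n)})$ with probability tending to one, and
$$
|\mathbb Eg-\mathbb Eg^{(n)}|\le4\,\mathbb E[D;S_1>\tau]\le4\big(\mathbb ED^2\,G(\tau)\big)^{1/2}=o(n^{-1/2}).
$$
We have $w_{ij,ik}^2\le S_i\|X_j\|\|Y_k\|$ and $w_{ij,kl}^2\le\|X_i\|\|X_j\|\|Y_k\|\|Y_l\|$. So (A.2) gives
$$
\mathbb E(g^{(n)})^2\le C\big(B(\tau)^2+m(\tau)+1\big)=O(\tau^{2/3})=o(n).
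$$
By Hoeffding's bound, the nonlinear part of $U_n(g^{(n)})$ is $o_P(n^{-1/2})$. The centered projection of $g^{(n)}$ converges to $g_1$ in $L^2$, by dominated convergence with bound $D$. This proves the expansion, and the central limit theorem gives the limit. ∎

Condition (B.1) holds if $\mathbb E(\|X\|\|Y\|)^{2/3}<\infty$. By Hölder's inequality, it is enough that $X$ and $Y$ have moments of orders $a,b\ge1$ with $1/a+1/b\le3/2$. For $Y=X$, condition (B.1) is necessary, by Theorem 2.2.

Condition (B.1) also holds if $X$ and $Y$ each satisfy Theorem 2.2(i), because $\mathbb P(\|X\|\|Y\|>s)\le\mathbb P(\|X\|^2>s)+\mathbb P(\|Y\|^2>s)$. For such nonconstant $X$ and $Y$, the linear expansions in Theorem B.1 and Proposition A.3(a) hold jointly. By the delta method,
$$
\sqrt n\left(\frac{\widehat\Omega_n}{\widehat{\mathcal V}_n(\boldsymbol X)\,\widehat{\mathcal V}_n(\boldsymbol Y)}-\frac{\mathcal V^2(X,Y)}{\mathcal V(X)\,\mathcal V(Y)}\right)
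$$
then has a centered, possibly degenerate, normal limit.

## References

[1] Arvesen, J. N. (1969). Jackknifing U-statistics. *Ann. Math. Statist.* **40**, 2076–2100.

[2] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge University Press.

[3] Csörgő, M., Szyszkowicz, B. and Wang, Q. (2007). Asymptotics of Studentized U-type processes for changepoint problems. arXiv:0711.1385.

[4] Dabrowski, A. R., Dehling, H. G., Mikosch, T. and Sharipov, O. (2002). Poisson limits for U-statistics. *Stochastic Process. Appl.* **99**, 137–157.

[5] Edelmann, D., Richards, D. and Vogel, D. (2020). The distance standard deviation. *Ann. Statist.* **48**, 3395–3416. arXiv:1705.05777.

[6] Edelmann, D., Terzer, T. and Richards, D. (2022). A basic treatment of the distance covariance. arXiv:2206.10135.

[7] Giné, E., Götze, F. and Mason, D. M. (1997). When is the Student $t$-statistic asymptotically standard normal? *Ann. Probab.* **25**, 1514–1531.

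[8] Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* **19**, 293–325.

[9] Huang, C. and Huo, X. (2017). A statistically and numerically efficient independence test based on random projections and distance covariance. arXiv:1701.06054.

[10] Huo, X. and Székely, G. J. (2016). Fast computing for distance covariance. *Technometrics* **58**, 435–447.

[11] Janson, S. (2019). On distance covariance in metric and Hilbert spaces. arXiv:1910.13358.

[12] Korolyuk, V. S. and Borovskich, Yu. V. (1994). *Theory of U-Statistics*. Kluwer.

[13] Leyder, S., Raymaekers, J. and Rousseeuw, P. J. (2024). Robust distance covariance. arXiv:2403.03722.

[14] Lyons, R. (2013). Distance covariance in metric spaces. *Ann. Probab.* **41**, 3284–3305; errata, **46** (2018), 2400–2405.

[15] Székely, G. J., Rizzo, M. L. and Bakirov, N. K. (2007). Measuring and testing dependence by correlation of distances. *Ann. Statist.* **35**, 2769–2794.
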